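\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\ve{\varepsilon}
\def\cL{\mathcal L}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cA{\mathcal A}
\DeclareMathOperator\erfc{erfc}

\begin{document}

\title{\bf A parameter-uniform numerical method for the Hemker problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hemker problem is studied on its original unbounded domain, together with its analogue for any smooth convex obstacle of positive curvature. An explicit function, built from two complementary error functions and a boundary layer term, is subtracted from the solution. The remainder is computed by five-point upwinding on a rectangular mesh graded towards the two characteristic points. With $O(N^2)$ unknowns, the global error in the maximum norm is proved to be at most $CN^{-1}$ for all $0<\ve\le1$. It is also proved that piecewise polynomials on straight-sided meshes cannot approximate the solution uniformly in $\ve$.
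\end{abstract}

\section{Introduction}

This paper concerns the convection-diffusion problem proposed by Hemker \cite{hemker}: Find $u$ such that
\begin{subequations}\label{hemker}
\begin{align}
&-\ve\Delta u+u_x=0,\qquad x^2+y^2>1,\quad 0<\ve\le1;\\
&u=1\ \hbox{ if } x^2+y^2=1;\qquad u\to0\ \hbox{ as } x^2+y^2\to\infty .
\end{align}
\end{subequations}
An exponential layer lies along the upwind half of the circle. It thickens near the characteristic points $(0,\pm1)$, where it turns into two interior parabolic layers. These merge at a distance of order $1/\ve$ downwind. The challenge is to design a \emph{parameter-uniform} method \cite{fhmos}, that is, one whose maximum error tends to zero at a rate independent of $\ve$.

Problem (\ref{hemker}) has become a standard benchmark \cite{augustin}. Over-set grids were applied to it in \cite{havik}, and a tailored finite point method in \cite{han}. The closest earlier work is by Hegarty and O'Riordan. In \cite{annulus} they proved uniform convergence on an annulus, for data that vanish near the characteristic points, so that no interior layer forms. They left the case with interior layers as an open problem. In \cite{ho} they combined Shishkin meshes in three coordinate systems for a bounded version of (\ref{hemker}). They observed convergence for $\ve\ge2^{-20}$, but a deterioration for $\ve<2^{-24}$. They also pointed out that no meaningful pointwise error bound was available for any algorithm applied to this problem, because localized bounds on the derivatives of $u$ were missing. We know of no later proof of a parameter-uniform error bound, of any order.

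Our starting point is an idea used by Gracia and O'Riordan \cite{go} for parabolic problems with a discontinuous initial condition. They subtract a complementary error function that carries the jump along the characteristic, and approximate the remainder on a mesh aligned with that characteristic. This is an instance of the additive splitting of singularities \cite{shishkin}. In (\ref{hemker}) the data are smooth. However, if $x$ is regarded as time, then the wake behaves like the solution of a heat equation whose initial value jumps at $y=\pm1$. We therefore subtract the corresponding error functions, together with three terms of a boundary layer expansion of Vishik--Lyusternik type \cite{vl}.

The profiles of these layers, and the size $\ve^{1/3}\times\ve^{2/3}$ of the transition regions, are known from asymptotic analysis \cite{eckhaus,hemker,ilin,waechter}. The new analytical step is a set of global bounds on the remainder and its derivatives. The remainder is not small. However, it decays algebraically away from the characteristic points, when distance is measured in the stretched variables $x/\ve^{1/3}$ and $y/\ve^{2/3}$. This leads to two results.
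\begin{itemize}
\item A monotone scheme with fewer than $16N^2$ unknowns gives a global approximation with error at most $CN^{-1}$, for all $0<\ve\le1$ and $N\ge2$ (Theorem~\ref{main}). There is no logarithmic factor. The disc may be replaced by any smooth convex obstacle of positive curvature.
\item Piecewise polynomials of fixed degree on a straight-sided mesh need at least $c\ln(1/\ve)$ edges in the wake to reach any fixed accuracy below $1/4$ (Theorem~\ref{lower}). So mesh design alone, with cells of this kind, cannot meet the challenge.
\end{itemize}
The flow and the boundary value are constant throughout, as in (\ref{hemker}). The paper is theoretical, and no computations are reported.

The singular function and the bounds on the remainder are given in \S\ref{sec:cont}. The method is defined and analysed in \S\ref{sec:method}, and the lower bound is proved in \S\ref{sec:lower}. The supporting estimates are proved in three appendices.

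{\bf Notation:} The positive constants $C$ and $c$ never depend on $\ve$, on $N$ or on the point considered. They may depend on the obstacle, on a fixed cut-off function, and on fixed indices and thresholds such as $i,j,s,M$. We write $f\lesssim g$ for $f\le Cg$, and $\Vert\cdot\Vert_G$ for the supremum norm on $G$. An estimate containing the exponent $s$ holds for every $s\ge0$.

\section{Continuous problem}\label{sec:cont}

Let $K\subset\mathbb R^2$ be a compact convex set whose boundary is a $C^\infty$ curve of positive curvature. Consider the problem: Find $u$ such that
\begin{subequations}\label{prob}
\begin{align}
&Lu:=-\ve\Delta u+u_x=0\quad\hbox{in }\Omega:=\mathbb R^2\setminus K,\qquad 0<\ve\le1;\\
&u=1\ \hbox{ on }\partial K;\qquad u\to0\ \hbox{ at infinity}.
\end{align}
\end{subequations}
The characteristic points $p_\pm=(x_\pm,y_\pm)$ are the highest and lowest points of $K$. We place the origin midway between them and set
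\[
\beta:=x_+/y_+,\qquad \ell:=x-\beta y,
\]
so that $\ell=0$ at both points.

The weak maximum principle \cite[Theorem 3.1]{gt} gives the following comparison principle on any open set $G\subset\Omega$. If $v\in C^2(G)\cap C^0(\bar G)$, $Lv\ge0$ in $G$, $v\ge0$ on $\partial G$, and $\liminf v\ge0$ at infinity in $G$, then $v\ge0$. Hence (\ref{prob}) has at most one solution, and $0\le u\le1$. A solution $u\in C^\infty(\bar\Omega)$ is obtained by exhausting $\Omega$ with bounded domains. A multiple of the fundamental solution $e^{x/(2\ve)}\mathrm K_0(\sqrt{x^2+y^2}/(2\ve))$ serves as an upper barrier.

Let $\mathbf r(\theta)$ be the point of $\partial K$ with outward normal $\nu(\theta)=(\cos\theta,\sin\theta)$. Let $\kappa(\theta)=1/H_0(\theta)$ be the curvature there. Every $p\in\bar\Omega$ can be written uniquely as $p=\mathbf r(\theta)+n\nu(\theta)$ with $n\ge0$. Put
\[
m:=-\cos\theta,\quad a:=\sin\theta,\quad b:=amH_0'/H_0,\quad H:=H_0+n,\quad \delta:=\ve^{1/3}.
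\]
For the unit disc, $(1+n,\theta)$ are polar coordinates, $\kappa=1$, $b=0$ and $\ell=x$.

Fix a smooth function $\chi$ with $0\le\chi\le1$, $\chi=0$ on $(-\infty,1/4]$ and $\chi=1$ on $[1/2,\infty)$. Define the smooth function
\[
\langle z\rangle:=\chi(|z|/2)|z|+1-\chi(|z|/2).
\]
It equals $|z|$ for $|z|\ge1$, and $\frac12\max\{1,|z|\}\le\langle z\rangle\le\max\{1,|z|\}$. The layer variables are
\[
\lambda:=\langle m/\delta\rangle,\quad q:=\lambda^{-3},\quad \zeta:=\frac{\lambda n}{\delta^2},\quad T:=\langle\ell/\delta\rangle,\quad \eta_\pm:=\frac{y-y_\pm}{\delta^2\sqrt T}.
\]
The interior layer function $\psi$, the boundary layer function $w$ and the singular function $S$ are
\begin{subequations}\label{singular}
\begin{align}
\psi&:=\tfrac12\erfc(\eta_+/2)-\tfrac12\erfc(\eta_-/2),\\
w&:=(1+qP_1+q^2P_2)e^{-\zeta},\\
S&:=w+\chi(-m/\delta)(1-w)\psi,
\end{align}
where
\begin{align}
P_1&:=-\kappa\bigl(\zeta+\tfrac12a^2\zeta^2\bigr),\label{P1}\\
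P_2&:=\kappa^2\bigl[(2+6a^2+2b)\zeta+\tfrac12(3+5a^2+2b)\zeta^2\nonumber\\
&\hspace{3cm}+\tfrac16a^2(9-3a^2+b)\zeta^3+\tfrac18a^4\zeta^4\bigr].\label{P2}
\end{align}
\end{subequations}
For $\ell\ge\delta$ we have $\eta_\pm=(y-y_\pm)/\sqrt{\ve\ell}$. The function $S$ is smooth on $\bar\Omega$ and equals $1$ on $\partial K$. Thus the remainder $R:=u-S$ satisfies
\begin{equation}\label{rem}
LR=-LS\ \hbox{ in }\Omega,\qquad R=0\ \hbox{ on }\partial K,
\end{equation}
with an explicitly known right-hand side.

The bounds on $R$ are stated in the stretched variables $X:=x/\delta$ and $Y:=y/\delta^2$. We write
\[
\partial^{i,j}:=\partial_X^i\partial_Y^j,\qquad \cL:=\delta L=-\delta^2\partial_X^2-\partial_Y^2+\partial_X .
\]
Distance from the characteristic points is measured by the weights
\[
\rho:=1+\min_\pm\frac{|x-x_\pm|}{\delta},\quad \sigma:=1+\min_\pm\frac{|y-y_\pm|}{\delta^2},\quad \Lambda:=\lambda^2+\frac n{\delta^2},\quad \eta:=\frac{\sigma}{\sqrt T}.
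\]
Note that $\lambda,T\ge1/2$ and $\delta\lambda\le1$. A function $v$ is called \emph{negligible} on a set if $|\partial^{i,j}v|\lesssim\Lambda^{-s}$ there, for all $i,j,s$. Finally, for $M\ge1$ let
\[
\cC_M:=\{(x,y):\ \ell>M\delta\sigma\}.
\]
This region surrounds the two interior layers. In it, $T=\ell/\delta>M\sigma\ge M$.

\begin{theorem}\label{bounds}
There is a constant $M$, independent of $\ve$, such that for $i+j\le3$
\begin{subequations}
\begin{align}
|\partial^{i,j}R|&\lesssim T^{-2/5-i-j/2}(1+\eta)^{-s}&&\hbox{in }\cC_M,\label{bd-in}\\
|\partial^{i,j}R|&\lesssim\lambda^{2i+j}\Lambda^{-9/2}&&\hbox{in }\bar\Omega\setminus\cC_M.\label{bd-out}
\end{align}
\end{subequations}
\end{theorem}

\begin{proof}
We rescale around a point $p$ and combine the pointwise bounds of Appendix B with the local estimate of Appendix C. A subscript $p$ denotes a value at $p$, and $\cL_\gamma:=-\gamma^2\partial_{\tilde X}^2-\partial_{\tilde Y}^2+\partial_{\tilde X}$.

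(a) Let $p\in\cC_M$, and let $M_1$ be the constant in Lemma~\ref{wake}. Put
\[
\tilde X:=(X-X_p)/T_p,\qquad \tilde Y:=(Y-Y_p)/\sqrt{T_p}.
\]
Then $T_p\cL=\cL_\gamma$ with $\gamma=\delta/\sqrt{T_p}\le1$. On the rectangle $|\tilde X|\le1/4$, $|\tilde Y|\le1$ we have
\[
|\ell-\ell_p|/\delta\le T_p/4+|\beta|\sqrt{T_p},\qquad |\sigma-\sigma_p|\le\sqrt{T_p}.
\]
So, for $M$ large enough, the rectangle lies in $\cC_{M_1}$, and $T$ and $1+\eta$ are comparable on it to their values at $p$. By Lemma~\ref{wake} and (\ref{psi2}), the function $u-\psi$ and all the scaled derivatives of $\cL_\gamma(u-\psi)$ are bounded there by $CT_p^{-2/5}(1+\eta_p)^{-s}$. Lemma~\ref{local} gives (\ref{bd-in}) for $u-\psi$. Also, $S-\psi$ is negligible in $\cC_M$ and $T+\eta\lesssim\Lambda$, by Lemmas~\ref{geom} and \ref{sing}. This proves (\ref{bd-in}).

(b) Let $p\in\bar\Omega\setminus\cC_M$, and put
\[
\tilde X:=\lambda_p^2(X-X_p),\qquad \tilde Y:=\lambda_p(Y-Y_p).
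\]
Then $\lambda_p^{-2}\cL=\cL_\gamma$ with $\gamma=\delta\lambda_p\le1$. The units of length in $x$ and $y$ are now $\ve/\gamma^2$ and $\ve/\gamma$, and $\ve\le8\gamma^3$.

Consider a square of any fixed size centred at $p$ in these variables. On it $X$ and $Y$ vary by $O(1)$. The angle $\theta$ is a Lipschitz function of $(x,y)$ on $\bar\Omega$, so $\lambda$ varies by $O(1)$. Since $|n_x|=|m|$ and $|n_y|\le1$, the same is true of $n/\delta^2$. Hence $\lambda$ and $\Lambda$ are comparable to $\lambda_p$ and $\Lambda_p$. As $\ell/\delta$ and $\sigma$ also vary by $O(1)$, the square lies outside $\cC_{M'}$ for some fixed $M'$. By Lemma~\ref{outer}, $R$ and all the scaled derivatives of $\cL_\gamma R$ are bounded by $C\Lambda_p^{-9/2}$ on the part of the square in $\bar\Omega$.

It remains to bound the scaled derivatives of $R$ at $p$ by the same quantity. If the square $|\tilde X|,|\tilde Y|\le1$ misses $\partial K$, we use the interior form of Lemma~\ref{local}. Suppose that it meets $\partial K$, and let $\gamma_0$ be a small fixed number.

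If $\gamma<\gamma_0$, then $p$ is within $C\gamma$ of $p_+$ or $p_-$. Near $p$ the boundary is then a graph $y=\Gamma(x)$, with $|\Gamma'|\lesssim\gamma$ and $|\Gamma^{(l)}|\lesssim1$. In the scaled variables it is a graph $\tilde Y=\varphi(\tilde X)$ with
\[
|\varphi'|=|\Gamma'|/\gamma\lesssim1,\qquad |\varphi^{(l)}|=\ve^{l-1}\gamma^{1-2l}|\Gamma^{(l)}|\lesssim\gamma^{l-2}\le1\quad(l\ge2).
\]
In particular $|\varphi(0)|\lesssim1$. So the boundary form of Lemma~\ref{local} applies with a fixed $r$, after reflecting $\tilde Y$ in the case of $p_-$.

If $\gamma\ge\gamma_0$, then $\cL_\gamma$ is uniformly elliptic. The scaled boundary is uniformly smooth, because the two units of length are comparable and bounded above. The estimate of Lemma~\ref{local} is then the classical local estimate for the Dirichlet problem \cite[\S8.3 and \S8.4]{gt}. Returning to $(X,Y)$ gives (\ref{bd-out}).
\end{proof}

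The error analysis uses only the following consequence.

\begin{corollary}\label{weights}
Throughout $\bar\Omega$,
\begin{subequations}
\begin{align}
|R|&\lesssim(\rho+\sigma)^{-1/3},\label{w0}\\
\rho^{4/3}|R_X|+\sigma^{4/3}|R_Y|&\lesssim1,\label{w1}\\
\rho^{4/3}\bigl(|R_{XX}|+\delta^2|R_{XXX}|\bigr)+\sigma^{4/3}|R_{YYY}|&\lesssim\rho^{-16/15}.\label{w2}
\end{align}
\end{subequations}
\end{corollary}

\begin{proof}
In $\cC_M$ we have $\rho+\sigma\lesssim T$, by Lemma~\ref{geom}(a), and $\sigma=\eta\sqrt T$. By (\ref{bd-in}), the three left-hand sides are bounded by multiples of $T^{-2/5}$, of $T^{-1/15}+T^{-7/30}$, and of $T^{-16/15}+T^{-37/30}$, respectively.

Outside $\cC_M$ we use $\rho+\sigma\lesssim\Lambda$, $\lambda^2\le\Lambda$ and $\delta\lambda\le1$. Then (\ref{bd-out}) gives $|R|+|R_X|+|R_Y|\lesssim\Lambda^{-7/2}$ and
\[
|R_{XX}|+\delta^2|R_{XXX}|+|R_{YYY}|\lesssim\Lambda^{-5/2}.
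\]
Since $4/3-5/2=-7/6<-16/15$, the bounds follow.
\end{proof}

\section{Numerical method and its error analysis}\label{sec:method}

For $N\ge2$ define
\[
\xi_l:=(1-l/N)^{-3}-1,\qquad 0\le l\le N-1.
\]
This is a rational grading in the spirit of Bakhvalov's meshes; see \cite{linss}. The mesh is the tensor product of the two sets
\begin{equation}\label{mesh}
\{x_i\}:=\{x_+\pm\delta\xi_l\}\cup\{x_-\pm\delta\xi_l\},\qquad
\{y_j\}:=\{y_+\pm\delta^2\xi_l\}\cup\{y_-\pm\delta^2\xi_l\},
\end{equation}
each listed in increasing order without repetition. There are fewer than $4N$ points in each set. Let $h_i:=x_i-x_{i-1}$, $\bar h_i:=(h_i+h_{i+1})/2$ and $k_j:=y_j-y_{j-1}$.

The computational region is
\[
Q_N:=\{(x,y):\ \rho<N^3,\ \sigma<N^3\}.
\]
Since $1+\xi_{N-1}=N^3$, it is a union of open rectangles whose sides lie on mesh lines. The \emph{cross} of a node in $Q_N$ is the union of the segments joining it to its four neighbours. A node is \emph{active} if it lies in $Q_N$ and its cross does not meet $K$.

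The discrete problem\footnote{Here $D_x^-U_{i,j}:=(U_{i,j}-U_{i-1,j})/h_i$ and $D_x^2U_{i,j}:=(D_x^-U_{i+1,j}-D_x^-U_{i,j})/\bar h_i$. The operator $D_y^2$ is defined in the same way.} is: Find $U$ such that
\begin{subequations}\label{scheme}
\begin{align}
L^NU:=(-\ve D_x^2-\ve D_y^2+D_x^-)U&=-LS&&\hbox{at the active nodes},\\
U&=0&&\hbox{at all other nodes}.
\end{align}
\end{subequations}
The coefficients of the four neighbours in $L^N$ are negative, and the five coefficients sum to zero. Moving left from any active node, one reaches an inactive node. Hence the system matrix is an M-matrix, $U$ is uniquely defined, and a discrete comparison principle holds. Let $\bar U$ be the bilinear interpolant of $U$, extended by zero outside the mesh. The approximation to $u$ is $S+\bar U$.

We first record the properties of the mesh that are needed. For $l\le N-2$,
\[
1+\xi_{l+1}\le8(1+\xi_l),\qquad \xi_{l+1}-\xi_l\le3N^{-1}(1+\xi_{l+1})^{4/3}\le48N^{-1}(1+\xi_l)^{4/3}.
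\]
Suppose that $[x_{i-1},x_i]$ meets $\{\rho<N^3\}$, and let $x$ be an interior point of this interval. The interval is contained in one interval of the graded mesh centred at whichever of $x_\pm$ is nearer to $x$. By this and continuity,
\begin{subequations}\label{steps}
\begin{equation}
h_i\le48\delta N^{-1}\rho(x)^{4/3},\quad \rho(x')\le8\rho(x),\qquad x,x'\in[x_{i-1},x_i].
\end{equation}
Similarly, if $[y_{j-1},y_j]$ meets $\{\sigma<N^3\}$, then
\begin{equation}
k_j\le48\delta^2N^{-1}\sigma(y)^{4/3},\quad \sigma(y')\le8\sigma(y),\qquad y,y'\in[y_{j-1},y_j].
\end{equation}
\end{subequations}

The next bound is a version of the $\ell^1$ stability of upwinding, which is well known in one dimension \cite{linss}.

\begin{theorem}\label{stab}
Let $g_i\ge0$, and let $E$ be a mesh function with $|L^NE|\le g_i$ at each active node $(x_i,y_j)$. Then, at every node,
\[
|E|\le\max_{\rm inactive\ nodes}|E|+2\sum_i\bar h_ig_i .
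\]
\end{theorem}

\begin{proof}
Label the points $x_0<\dots<x_J$. Set $d_J:=0$, and for $i=J-1,\dots,1$ define $d_i\ge0$ by
\[
-\ve(d_{i+1}-d_i)/\bar h_i+d_i=g_i .
\]
Multiplying by $\bar h_i$ and summing gives $\sum\bar h_id_i=\sum\bar h_ig_i-\ve d_1$. The function $B_i:=\sum_{l\le i}h_ld_l$ therefore satisfies $L^NB=g_i$ and $0\le B\le2\sum\bar h_ig_i$. Now apply the discrete comparison principle with the barrier $B+\max_{\rm inactive}|E|$.
\end{proof}

\begin{theorem}\label{nodal}
Extend $R$ by zero in $K$. Then $|U-R|\le CN^{-1}$ at every node.
\end{theorem}

\begin{proof}
The extended function is continuous and satisfies (\ref{w0}) everywhere and (\ref{w1}) off $\partial K$. With (\ref{steps}) this gives
\begin{equation}\label{osc}
|R|\lesssim N^{-1}\ \hbox{ outside }Q_N,\qquad \mathop{\rm osc}_\omega R\lesssim N^{-1}\ \hbox{ for each closed cell }\omega\subset\bar Q_N .
\end{equation}
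An inactive node either lies outside $Q_N$, or has on its cross a point of $K$, where $R=0$. In both cases $|U-R|=|R|\lesssim N^{-1}$.

At an active node, $R$ is smooth along the cross and $L^N(U-R)=(L-L^N)R$. Taylor expansion, with norms taken over the cross, gives
\begin{align*}
|L^N(U-R)|&\lesssim(h_i+h_{i+1})\bigl(\Vert R_{xx}\Vert+\ve\Vert R_{xxx}\Vert\bigr)+\ve(k_j+k_{j+1})\Vert R_{yyy}\Vert\\
&\lesssim\frac1{\delta N}\Bigl[\rho(x_i)^{4/3}\bigl(\Vert R_{XX}\Vert+\delta^2\Vert R_{XXX}\Vert\bigr)+\sigma(y_j)^{4/3}\Vert R_{YYY}\Vert\Bigr]\\
&\lesssim\frac1{\delta N}\,\rho(x_i)^{-16/15}.
\end{align*}
Here we used (\ref{steps}) and (\ref{w2}). Take $g_i$ to be this bound if $\rho(x_i)<N^3$, and zero otherwise. By (\ref{steps}),
\[
\sum_i\bar h_ig_i\lesssim\frac1{\delta N}\int_{-\infty}^\infty\rho(x)^{-16/15}\,dx\le\frac{60}N .
\]
Theorem~\ref{stab} completes the proof.
\end{proof}

Passing from the nodes to the whole domain gives our main result.

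\begin{theorem}\label{main}
Let $u$ solve (\ref{prob}), for example the Hemker problem (\ref{hemker}). Let $S$ be given by (\ref{singular}), and let $U$ solve (\ref{scheme}) on the mesh (\ref{mesh}). Then, for all $0<\ve\le1$ and all $N\ge2$,
\[
\Vert u-(S+\bar U)\Vert_{\bar\Omega}\le CN^{-1},
\]
where $C$ depends only on $K$ and on the cut-off function $\chi$.
\end{theorem}

\begin{proof}
The error is $R-\bar U$. On a cell contained in $\bar Q_N$, each value of $\bar U$ is a convex combination of four nodal values. The bound then follows from Theorem~\ref{nodal} and (\ref{osc}). Any other cell is disjoint from $Q_N$. On such a cell, and outside the mesh, $\bar U=0$ and $|R|\lesssim N^{-1}$.
\end{proof}

\section{Approximation without the error function}\label{sec:lower}

The width of an interior layer passes through every scale between $\ve^{2/3}$ and $\ve^{1/2}$ within unit distance of the obstacle. The function $\psi$ represents all of these scales at once. We now show that a straight-sided mesh must resolve them one by one.

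\begin{theorem}\label{lower}
Fix a degree $d$ and a tolerance $\tau<1/4$. There are $c,\ve_0>0$ such that the following holds for $\ve\le\ve_0$. Suppose that $J$ straight lines divide the rectangle
\[
[x_++\ve^{1/4},\,x_++1]\times(y_+,\,y_++1)
\]
into cells. Suppose that inside each cell $v$ is a polynomial of degree at most $d$ and $|u-v|\le\tau$. Then $J\ge c\ln(1/\ve)$.
\end{theorem}

\begin{proof}
Let $A>2$. For $\ve^{1/4}\le t\le1$ consider the vertical segment
\[
I_t:=\{(x_++t,\ y_++z\sqrt{\ve t}):\ 1/A\le z\le A\}.
\]
As $\ve\to0$ we have, uniformly in $t$ and $z$,
\[
\ell/t\to1,\quad T\to\infty,\quad T/\sigma\to\infty,\quad \eta_+-z\to0,\quad \eta_-\to\infty .
\]
By Lemma~\ref{wake}, $u=\frac12\erfc(z/2)+o(1)$ on $I_t$.

If none of the lines meets $I_t$, then $v$ is a polynomial in $z$ on $I_t$, bounded by $2$. Markov's inequality gives $|dv/dz|\le4d^2/(A-1/A)$. So the values of $v$ at $z=1/A$ and $z=\sqrt A$ differ by $O(A^{-1/2})$. The corresponding values of $\frac12\erfc(z/2)$ differ by an amount that tends to $1/2>2\tau$ as $A\to\infty$. Fixing $A$ large and then $\ve_0$ small gives a contradiction. Hence every $I_t$ meets one of the lines.

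A vertical line meets at most one $I_t$. The line $y-y_+=\alpha_0+\alpha_1(x-x_+)$ meets $I_t$ only if
\[
1/A\le\ve^{-1/2}\bigl|\alpha_0t^{-1/2}+\alpha_1t^{1/2}\bigr|\le A .
\]
If $\alpha_0\alpha_1\ne0$, the middle expression has the form $\alpha|e^\omega\pm e^{-\omega}|$, where $\omega-\frac12\ln t$ is constant. For $|\omega|\ge1$ it lies between $\frac12\alpha e^{|\omega|}$ and $2\alpha e^{|\omega|}$. So the admissible values of $\ln t$ form a set of measure at most $4+4\ln(4A^2)$. The same bound is immediate if $\alpha_0\alpha_1=0$. These sets must cover an interval of length $\frac14\ln(1/\ve)$, and the result follows.
\end{proof}

The theorem covers every polygonal mesh with at most $J$ edges in the rectangle, however anisotropic, and it allows $v$ to be discontinuous. In particular it covers bilinear interpolation on rectangular meshes, the type of approximation used downwind of the circle in \cite{ho}.

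\section{Appendix A: The weights and the singular functions}

Let $\Omega^-:=\{p\in\bar\Omega:m\ge0\}$ and $\Omega^+:=\{p\in\bar\Omega:m\le0\}$ be the upwind and downwind parts of the domain. Let $I$ be the indicator function of the strip $|y|<y_+$.

At a point of $\bar\Omega$ in this strip, $\cos\theta$ has the sign of $\ell$. To see this, use $\nu(\theta)\cdot(p-p')>0$, where $p'$ is the point of the chord $p_-p_+$ at the same height as $p$. If $\pm(y-y_\pm)\ge0$, then $\pm\sin\theta>0$ and $\cos\theta$ has the sign of $x-x_\pm$. Therefore
\begin{equation}\label{downwind}
\Omega^+=\{p\in\bar\Omega:\ |y|<y_+,\ \ell>0\}\ \cup\ \bigcup_\pm\{\pm(y-y_\pm)\ge0,\ x\ge x_\pm\}.
\end{equation}
Since $\mathbf r'=H_0(-\sin\theta,\cos\theta)$, for $|\theta-\theta'|\le\pi$ we have
\begin{equation}\label{curv}
c|\theta-\theta'|^2\le\nu(\theta')\cdot\bigl(\mathbf r(\theta')-\mathbf r(\theta)\bigr)\le C|\theta-\theta'|^2 .
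\end{equation}
In particular, $c_1m^2\le y_+-|y|\le Cm^2$ on $\partial K$, for some $c_1>0$.

\begin{lemma}\label{geom}
\begin{itemize}
\item[(a)] On $\bar\Omega$, $\rho+\sigma+T\lesssim\Lambda\lesssim(T+\sigma)^2$ and $\rho\lesssim T+\delta\sigma$.
\item[(b)] There is $M_0$ such that, for each fixed $M\ge M_0$, we have $\bar\cC_M\subset\Omega^+\setminus K$, and $\Lambda\lesssim\eta^4$ on $\Omega^+\setminus\cC_M$.
\item[(c)] At each point of $\bar\Omega$, either $\Lambda\lesssim1+\zeta$, or both $|y|<y_+$ and $\Lambda\lesssim\eta^2$.
\item[(d)] If $|m|\le\delta/2$, then either $\Lambda\lesssim1$, or both $|y|>y_+$ and $\Lambda\lesssim\eta^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose the sign for which $\pm\sin\theta\ge0$. Then
\begin{equation}\label{near}
|x-x_\pm|+|\ell|\lesssim|m|+n,\qquad |y-y_\pm|\lesssim m^2+n,
\end{equation}
which gives $\rho+\sigma+T\lesssim\Lambda$.

Now choose the sign that minimizes $|y-y_\pm|$. The identity $x-x_\pm=\ell+\beta(y-y_\pm)$ gives $|x-x_\pm|\lesssim\delta(T+\delta\sigma)$, and hence the bound on $\rho$. Since $\theta$ is Lipschitz, $|m|\lesssim|p-p_\pm|\lesssim\delta(T+\sigma)$. Since $K$ contains a disc touching $\partial K$ at $p_\pm$, we also have $n\lesssim|y-y_\pm|+(x-x_\pm)^2$. Together these give $\Lambda\lesssim(T+\sigma)^2$.

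(b) By (\ref{curv}) and (\ref{near}), $|y|+c\ell^2\le y_+$ on $\partial K$. By convexity this holds on $K$, so $\sigma\ge c(\ell/\delta)^2$ on $K$. On $\bar\cC_M$ we have $(\ell/\delta)^2\ge M^2\sigma$. Thus $\bar\cC_M$ misses $K$ if $cM^2>1$. If also $M>|\beta|$, then (\ref{downwind}) shows that $\bar\cC_M\subset\Omega^+$.

By (\ref{downwind}), $\ell\ge-|\beta|\delta^2\sigma$ on $\Omega^+$. So on $\Omega^+\setminus\cC_M$ we have $T\lesssim\sigma$. Hence $\sigma\lesssim\eta^2$ and $\Lambda\lesssim\sigma^2\lesssim\eta^4$.

(c) If $|m|\le\delta$ or $n\ge c_1m^2/2$, then $\Lambda\lesssim1+n/\delta^2\lesssim1+\zeta$. Otherwise $y_+-|y|\ge c_1m^2/2$. In that case $\Lambda\lesssim\lambda^2\lesssim\sigma$, and $T\lesssim\lambda$ by (\ref{near}). Hence $\eta^2\ge c\lambda^3\ge c\Lambda$.

(d) Here $\lambda=1$ and $|\sin\theta|\ge1/2$, so $|y|-y_+\ge n/2-C\delta^2$. Either $n\lesssim\delta^2$, or $|y|>y_+$ and $\Lambda\lesssim\sigma$. In the second case $\eta^2=\sigma^2/T\ge c\Lambda$, by (a).
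\end{proof}

Two forms of the operator will be used. Where $\ell\ge\delta$, we have $T=X-\beta\delta Y$. In the coordinates $(T,Y)$,
\begin{equation}\label{Lwake}
\cL=(\partial_T-\partial_Y^2)+2\beta\delta\,\partial_T\partial_Y-(1+\beta^2)\delta^2\partial_T^2 .
\end{equation}
In the normal coordinates,
\begin{gather*}
\partial_x=-m\partial_n-\frac aH\partial_\theta,\qquad \partial_y=a\partial_n-\frac mH\partial_\theta,\\
\Delta=\partial_n^2+\frac1H\partial_n+\frac1{H^2}\partial_\theta^2-\frac{H_0'}{H^3}\partial_\theta .
\end{gather*}
Where $m\ge\delta$, we have $\zeta=mn/\ve$, $q=\ve/m^3$ and $n=m^2q\zeta$. Also $m'=a$ and $a'=-m$. On functions of $(\zeta,q,\theta)$, the derivative $m\partial_\theta$ at fixed $n$ acts as
\[
\cD:=m\partial_\theta+a(\zeta\partial_\zeta-3q\partial_q).
\]
It follows that
\begin{equation}\label{fields}
\partial_X=-\lambda^2\Bigl(\partial_\zeta+\frac{aq}H\cD\Bigr),\qquad \partial_Y=\lambda\Bigl(a\partial_\zeta-\frac{m^2q}H\cD\Bigr),
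\end{equation}
and that $\cL=\lambda^2\cA$, where
\begin{equation}\label{Lbl}
\cA:=-\partial_\zeta^2-\partial_\zeta-\frac qH\bigl(m^2\partial_\zeta+a\cD\bigr)-\frac{m^2q^2}{H^2}\Bigl(\cD^2-a\cD-\frac{mH_0'}H\cD\Bigr).
\end{equation}

\begin{lemma}\label{sing}
For all $i,j\ge0$,
\begin{subequations}
\begin{align}
|\partial^{i,j}(\psi-I)|&\lesssim T^{-i-j/2}(1+\eta)^{-s},&&|y|\ne y_+;\label{psi1}\\
|\partial^{i,j}\cL\psi|&\lesssim T^{-3/2-i-j/2}(1+\eta)^{-s},&&\ell\ge\delta;\label{psi2}\\
|\partial^{i,j}w|&\lesssim\Lambda^{i+j}e^{-\zeta/2},&&\hbox{on }\bar\Omega;\label{bl1}\\
|\partial^{i,j}\cL w|&\lesssim\lambda^{2i+j-7}e^{-\zeta/2},&&m\ge\delta.\label{bl2}
\end{align}
\end{subequations}
Moreover, $S=w$ on $\Omega^-$, and $S-\psi$ is negligible on $\Omega^+$.
\end{lemma}

\begin{proof}
We have $|\eta_\pm|\ge\eta-\sqrt2$ and $|\partial^{i,j}T|\lesssim T^{1-i-j}$. So (\ref{psi1}) follows from the chain rule and the Gaussian decay of $\erfc$. For $\ell\ge\delta$ the function $\psi$ is annihilated by $\partial_T-\partial_Y^2$, and (\ref{Lwake}) gives (\ref{psi2}).

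All $(x,y)$-derivatives of $\theta$ and $n$ of positive order are bounded on $\bar\Omega$, and $\partial_X(n/\delta^2)=-m/\delta$. Hence the stretched derivatives of positive order of $\theta$, $m/\delta$, $\lambda$ and $q$ are bounded. Those of $\zeta$ are bounded by $C\Lambda$. This proves (\ref{bl1}).

To prove (\ref{bl2}), expand (\ref{Lbl}) in powers of $q$ by repeated use of the identity $1/H=\kappa-\kappa m^2q\zeta/H$. Let primes on $P_1,P_2$ denote $\zeta$-derivatives. The coefficient of $q^0$ in $\cA w$ is zero. The coefficients of $q$ and $q^2$ vanish if
\begin{align*}
P_1'-P_1''&=-\kappa(m^2+a^2\zeta),\\
P_2'-P_2''&=\kappa\bigl[(m^2+a^2\zeta)(P_1'-P_1)+am\,\partial_\theta P_1-3a^2P_1\bigr]\\
&\qquad+\kappa^2m^2(2m^2\zeta+2a^2\zeta^2+b\zeta).
\end{align*}
The polynomial (\ref{P1}) solves the first equation. The right-hand side of the second then equals
\[
\kappa^2\bigl[-m^2+\bigl(3m^4+2a^2+b(1+m^2)\bigr)\zeta+\tfrac12a^2(9m^2+3a^2+b)\zeta^2+\tfrac12a^4\zeta^3\bigr],
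\]
and (\ref{P2}) solves it, because $m^2+a^2=1$.

Let $\mathcal E$ be the class of products of $e^{-\zeta}$ with a polynomial in $\zeta$, $q$ and $1/H$, whose coefficients are smooth periodic functions of $\theta$ independent of $\ve$. We have shown that $\cA w\in q^3\mathcal E$, so $\cL w\in\lambda^{-7}\mathcal E$. Each class $\lambda^l\mathcal E$ is preserved by $\partial_\zeta$ and $\cD$. By (\ref{fields}), $\partial^{i,j}\cL w\in\lambda^{2i+j-7}\mathcal E$, which gives (\ref{bl2}).

Finally, $\chi(-m/\delta)=0$ on $\Omega^-$. On $\Omega^+$ write
\[
S-\psi=(1-\psi)w-\bigl(1-\chi(-m/\delta)\bigr)(1-w)\psi .
\]
Every derivative of every factor is bounded by a power of $\Lambda$. By Lemma~\ref{geom}(c), at each point either $w$ or $1-\psi$ is $O(\Lambda^{-s})$, together with its derivatives. The second term vanishes unless $|m|\le\delta/2$, and there $\psi$ is negligible by Lemma~\ref{geom}(d) and (\ref{psi1}).
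\end{proof}

\section{Appendix B: Pointwise bounds on the remainder}

We begin with the behaviour of $u$ away from the layers. For the disc, a bound of the form (\ref{exp}) appears in \cite[Theorem 4]{ho}.

\begin{lemma}\label{tails}
The solution of (\ref{prob}) satisfies
\begin{align}
u&\le e^{-mn/\ve}&&\hbox{on }\Omega^-,\label{exp}\\
|u-I|&\lesssim(1+\eta)^{-s}&&\hbox{on }\Omega^+\cup\{|y|\ge y_+\}.\label{tail}
\end{align}
\end{lemma}

\begin{proof}
Let $\cos\theta'\le0$. The function
\[
p\mapsto\exp\bigl(\ve^{-1}\cos\theta'\ \nu(\theta')\cdot(p-\mathbf r(\theta'))\bigr)
\]
is annihilated by $L$, is positive, and is at least $1$ on $K$. So it is an upper bound for $u$. Taking $\theta'=\theta(p)$ gives (\ref{exp}).

For constants $\tau_\pm\in(0,1/2]$ put
\[
E_\pm:=\exp\Bigl(\ve^{-1}\Bigl[\tau_\pm^2(x-x_\pm)-\tau_\pm\sqrt{1-\tau_\pm^2}\,|y-y_\pm|\Bigr]\Bigr).
\]
Take $\nu(\theta')=(-\tau_\pm,\pm\sqrt{1-\tau_\pm^2})$ in the upper bound above, and use (\ref{curv}). This gives
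\[
u\le e^{C\tau_\pm^3/\ve}E_\pm\qquad\hbox{where }\pm(y-y_\pm)\ge0 .
\]
In the shadow $\{p\in\Omega:|y|<y_+,\ \ell>0\}$ we have $LE_\pm=0$. On its boundary either $u=1$, or $E_+\ge1$, or $E_-\ge1$. Also $E_\pm\to\infty$ at infinity in the shadow. By comparison, $1-u\le E_++E_-$ there.

Now fix the point at which (\ref{tail}) is to be proved. Put $z_\pm:=|y-y_\pm|/\delta^2$, and choose $\tau_\pm:=\delta/(2\sqrt{2T+z_\pm})$. Since $|x-x_\pm|\lesssim\delta(T+z_\pm)$, both $\tau_\pm^3/\ve$ and $\tau_\pm^2|x-x_\pm|/\ve$ are bounded. In view of (\ref{downwind}), we obtain
\[
|u-I|\lesssim\sum_\pm\exp\Bigl(-\frac{z_\pm}{3\sqrt{2T+z_\pm}}\Bigr).
\]
If $\sigma\ge2$, then $z_\pm\ge\sigma/2$, and each fraction is at least $c\min\{\eta,\sqrt\eta\}$. If $\sigma<2$, then $\eta$ is bounded. This proves (\ref{tail}).
\end{proof}

The next lemma shows that the error function captures the interior layers with increasing accuracy downwind.

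\begin{lemma}\label{wake}
There is $M_1\ge M_0$ such that $|u-\psi|\lesssim T^{-2/5}(1+\eta)^{-s}$ in $\cC_{M_1}$.
\end{lemma}

\begin{proof}
By (\ref{psi1}) and (\ref{tail}),
\begin{equation}\label{tail2}
|u-\psi|\lesssim(1+\eta)^{-s}\quad\hbox{on }\Omega^+ .
\end{equation}
Define
\[
f(z):=\int_{-\infty}^\infty e^{-(z-r)^2/4}|r|^{-8/9}\,dr,\qquad B:=T^{-3/7}\bigl(f(\eta_+)+f(\eta_-)\bigr).
\]
Split $|r|^{-8/9}$ into a compactly supported part and a smooth part. This shows that $f(z)$ is comparable to $(1+|z|)^{-8/9}$, and that $|f^{(l)}(z)|\lesssim(1+|z|)^{-l}f(z)$. In particular,
\[
T^{-3/7}(1+\eta)^{-1}\lesssim B\lesssim T^{-3/7}.
\]
The functions $T^{-4/9}f(\eta_\pm)$ are convolutions with the heat kernel, so they are annihilated by $\partial_T-\partial_Y^2$. Since $4/9-3/7=1/63$, (\ref{Lwake}) gives
\[
\cL B\ge\Bigl(\frac1{63}-\frac C{\sqrt T}\Bigr)\frac BT\ge\frac B{126\,T}\qquad\hbox{in }\cC_{M_1},
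\]
provided that $M_1$ is large enough. By (\ref{psi2}), $|\cL(u-\psi)|=|\cL\psi|\lesssim\cL B$ in $\cC_{M_1}$.

On $\partial\cC_{M_1}$ we have $\eta=\sqrt T/M_1$. So (\ref{tail2}) with $s=2$ gives $|u-\psi|\lesssim B$ there. For fixed $\ve$, both $u$ and $\psi$ tend to zero at infinity in $\cC_{M_1}$. The comparison principle now yields $|u-\psi|\lesssim B\lesssim T^{-3/7}$. Take the weighted geometric mean of this bound and (\ref{tail2}), with weights $14/15$ and $1/15$.
\end{proof}

\begin{lemma}\label{outer}
For each fixed $M\ge M_0$ and all $i,j\ge0$,
\[
|R|\lesssim\Lambda^{-9/2},\qquad |\partial^{i,j}\cL R|\lesssim\lambda^{2+2i+j}\Lambda^{-9/2}\qquad\hbox{on }\bar\Omega\setminus\cC_M .
\]
\end{lemma}

\begin{proof}
We consider three regions, using a large fixed number $M_2\ge1$.

(i) The region $m>M_2\delta$, if it is not empty. Here $R=u-w$. Let $B:=q^3e^{-\zeta/2}$. Then $\cD B=-a(9+\zeta/2)B$, and (\ref{Lbl}) gives
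\[
\frac{\cA B}B=\frac14+\frac qH\Bigl(\frac{m^2}2+9a^2+\frac{a^2\zeta}2\Bigr)-\frac{m^2q^2}{H^2}\Bigl(\frac{a^2\zeta^2}4+O(1+\zeta)\Bigr).
\]
Since $m^2q\zeta=n\le H$, the term containing $\zeta^2$ is at most $qa^2\zeta/(4H)$ in modulus. It is absorbed by the positive term before it. For the same reason the last term is $O(q)$. As $q\le M_2^{-3}$, we have $\cA B\ge B/8$ when $M_2$ is large enough.

By (\ref{bl2}), $|\cA R|\lesssim B$. Also $R=0$ on $\partial K$, and $R\to0$ at infinity in this region. Where $m=M_2\delta$, (\ref{exp}) and (\ref{bl1}) give $|R|\lesssim e^{-\zeta/2}\lesssim B$. By comparison, $|R|\lesssim B$. Finally, $\Lambda\lesssim\lambda^2(1+\zeta)$, so $B=\lambda^{-9}e^{-\zeta/2}\lesssim\Lambda^{-9/2}$. The bounds on $\cL R$ follow from (\ref{bl2}) in the same way.

(ii) The region $0\le m\le M_2\delta$. Here $\Lambda\lesssim1+\zeta$, so $S=w$ is negligible, and hence so is $\cL R$. If $m\ge\delta/2$, then $u\le e^{-\zeta/2}$ by (\ref{exp}). If $m\le\delta/2$, we use Lemma~\ref{geom}(d) and (\ref{tail}). In both cases $u\lesssim\Lambda^{-s}$.

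(iii) The region $\Omega^+\setminus\cC_M$. Here $\Lambda\lesssim\eta^4$, and $S-\psi$ is negligible. By (\ref{tail2}), $|R|\lesssim\Lambda^{-s}$. By (\ref{psi1}), the derivatives of $\psi$ of positive order are negligible. Hence $\cL R=-\cL\psi-\cL(S-\psi)$ is negligible.
\end{proof}

\section{Appendix C: A local regularity estimate}

The estimate below holds uniformly as the equation degenerates from elliptic to parabolic type. Its proof uses the energy method familiar from elliptic regularization \cite{lions}.

\begin{lemma}\label{local}
Let $0<\gamma\le1$, $r>0$ and $\cL_\gamma=-\gamma^2\partial_X^2-\partial_Y^2+\partial_X$. Let $\varphi$ be smooth on $[-2r,2r]$, and put
\[
G_r:=\{(X,Y):\ |X|<r,\ 0<Y-\varphi(X)<r\}.
\]
If $v\in C^\infty(\bar G_{2r})$ vanishes on $Y=\varphi(X)$, then
\[
\Vert v\Vert_{C^3(\bar G_r)}\le C\bigl(\Vert v\Vert_{C^0(\bar G_{2r})}+\Vert\cL_\gamma v\Vert_{C^4(\bar G_{2r})}\bigr).
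\]
The constant depends only on $r$ and on bounds for $\varphi',\dots,\varphi^{(6)}$, and not on $\gamma$. The same estimate holds, with no boundary condition, for a fixed rectangle compactly contained in another fixed rectangle.
\end{lemma}

\begin{proof}
In this proof $\Vert\cdot\Vert$ is the $L^2$ norm. Use the coordinates $X$ and $Z:=Y-\varphi(X)$. With the divergence-free field $V:=\partial_X-\varphi'\partial_Z$,
\begin{align}
\cL_\gamma&=-\gamma^2V^2-\partial_Z^2+V\nonumber\\
&=-\gamma^2\partial_X^2+\partial_X+\partial_Z\bigl[2\gamma^2\varphi'\partial_X-(1+\gamma^2\varphi'^2)\partial_Z+\gamma^2\varphi''-\varphi'\bigr].\label{flat}
\end{align}
Let $g$ be smooth with $g=0$ on $Z=0$. Let $\omega$ be a smooth cut-off function that vanishes near the other three sides. The norms on the right-hand sides below are taken over the support of $\omega$.

First suppose that $\cL_\gamma g=F_0+\partial_ZF_1$. Multiply by $\omega^2g$ and integrate by parts. Since $\int\omega^2gVg=-\frac12\int V(\omega^2)g^2$ and $g_X=Vg+\varphi'g_Z$, we obtain
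\begin{equation}\label{en1}
\Vert\omega g_Z\Vert+\gamma\Vert\omega g_X\Vert\lesssim\Vert g\Vert+\Vert F_0\Vert+\Vert F_1\Vert .
\end{equation}
Next multiply $\cL_\gamma g$ by $\omega^2g_X$, which also vanishes on $Z=0$. Using $Vg_X=\partial_X(Vg)+\varphi''g_Z$, integration by parts gives
\begin{align*}
\int\omega^2g_X^2={}&\int\omega^2g_X(\cL_\gamma g+\varphi'g_Z)+\frac12\int(\omega^2)_X\bigl(\gamma^2(Vg)^2+g_Z^2\bigr)\\
&-\gamma^2\int\omega^2\varphi''g_ZVg-2\int\omega g_X\bigl(\gamma^2V\omega\,Vg+\omega_Zg_Z\bigr).
\end{align*}
By Young's inequality,
\begin{equation}\label{en2}
\Vert\omega g_X\Vert\lesssim\Vert\cL_\gamma g\Vert+\Vert g_Z\Vert+\gamma\Vert g_X\Vert .
\end{equation}

We claim that, for $0\le l\le4$ and rectangles $G'\subset G$ that share only the side on $Z=0$,
\begin{equation}\label{boot}
\Vert v\Vert_{H^{l+1}(G')}\lesssim\Vert v\Vert_{H^l(G)}+\Vert\cL_\gamma v\Vert_{H^l(G)} .
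\end{equation}
Take $g:=\partial_X^lv$. By (\ref{flat}), $\cL_\gamma g=\partial_X^l\cL_\gamma v+\partial_ZF_1$. Here $F_1$ is a combination of derivatives of $v$ of order at most $l$, with bounded coefficients depending only on $X$. So, on an intermediate rectangle, (\ref{en1}) bounds $\partial_X^l\partial_Zv$ and $\gamma\partial_X^{l+1}v$ by the right-hand side of (\ref{boot}).

Now solve (\ref{flat}) for $v_{ZZ}$ and apply $\partial_X^{l+1-j}\partial_Z^{j-2}$, for $j=2,\dots,l+1$ in turn. This expresses $\partial_X^{l+1-j}\partial_Z^jv$ in terms of $\gamma^2\partial_X^{l+3-j}\partial_Z^{j-2}v$, $\gamma^2\partial_X^{l+2-j}\partial_Z^{j-1}v$, derivatives of $v$ of order at most $l$, and derivatives of $\cL_\gamma v$ of order at most $l-1$. Hence every derivative of order $l+1$ that involves $\partial_Z$ is bounded in $L^2$. In particular $\partial_ZF_1$ is bounded, and so is $\cL_\gamma g$. Then (\ref{en2}) bounds the remaining derivative $\partial_X^{l+1}v$, which proves (\ref{boot}).

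Iterating (\ref{boot}) on nested rectangles, and using the embedding $H^5\subset C^3$, gives the result. For the interior estimate take $\varphi=0$ and cut-off functions that vanish near all four sides.
\end{proof}

\begin{thebibliography}{99}

\bibitem{augustin} M. Augustin, A. Caiazzo, A. Fiebach, J. Fuhrmann, V. John, A. Linke and R. Umla, An assessment of discretizations for convection-dominated convection-diffusion equations, {\it Comput. Methods Appl. Mech. Engrg.} 200 (2011), 3395--3409.

\bibitem{eckhaus} W. Eckhaus, Boundary layers in linear elliptic singular perturbation problems, {\it SIAM Rev.} 14 (1972), 225--270.

\bibitem{fhmos} P.A. Farrell, A.F. Hegarty, J.J.H. Miller, E. O'Riordan and G.I. Shishkin, {\it Robust Computational Techniques for Boundary Layers}, Chapman and Hall/CRC, 2000.

\bibitem{gt} D. Gilbarg and N.S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

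\bibitem{go} J.L. Gracia and E. O'Riordan, Parameter-uniform approximations for a singularly perturbed convection-diffusion problem with a discontinuous initial condition, arXiv:2010.09307.

\bibitem{han} H. Han, Z. Huang and R.B. Kellogg, A tailored finite point method for a singular perturbation problem on an unbounded domain, {\it J. Sci. Comput.} 36 (2008), 243--261.

\bibitem{havik} E.D. Havik, P.W. Hemker and W. Hoffmann, Application of the over-set grid technique to a model singular perturbation problem, CWI Report MAS-R9931, 1999.

\bibitem{annulus} A.F. Hegarty and E. O'Riordan, A singularly perturbed convection-diffusion problem posed on an annulus, arXiv:1804.07160.

\bibitem{ho} A.F. Hegarty and E. O'Riordan, A numerical algorithm to computationally solve the Hemker problem using Shishkin meshes, {\it J. Comput. Appl. Math.} 409 (2022), 114155; arXiv:2006.11096.

\bibitem{hemker} P.W. Hemker, A singularly perturbed model problem for numerical computation, {\it J. Comput. Appl. Math.} 76 (1996), 277--285.

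\bibitem{ilin} A.M. Il'in, {\it Matching of Asymptotic Expansions of Solutions of Boundary Value Problems}, American Mathematical Society, 1992.

\bibitem{linss} T. Lin\ss, {\it Layer-Adapted Meshes for Reaction-Convection-Diffusion Problems}, Lecture Notes in Mathematics 1985, Springer, 2010.

\bibitem{lions} J.-L. Lions, {\it Perturbations singuli\`eres dans les probl\`emes aux limites et en contr\^ole optimal}, Lecture Notes in Mathematics 323, Springer, 1973.

\bibitem{shishkin} G.I. Shishkin and L.P. Shishkina, {\it Difference Methods for Singular Perturbation Problems}, CRC Press, 2009.

\bibitem{vl} M.I. Vishik and L.A. Lyusternik, Regular degeneration and boundary layer for linear differential equations with small parameter, {\it Uspekhi Mat. Nauk} 12(5) (1957), 3--122.

\bibitem{waechter} R.T. Waechter, Steady longitudinal motion of an insulating cylinder in a conducting fluid, {\it Proc. Cambridge Philos. Soc.} 64 (1968), 1165--1201.

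\end{thebibliography}

\end{document}
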